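\documentclass[twocolumn,amsmath,amssymb,pre]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact Synchronization Transitions in Oscillator Lattices with Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A second order transition to macroscopic synchronization is proved to occur in lattices of pulse-coupled oscillators with independent random periods. In a model with complete phase resetting, started from equal phases, the order parameter in dimension $D\geq2$ is $r=\theta[F(\tau_-/(1-g))]$. Here $\theta$ is the site percolation probability, $F$ is the distribution of periods, $\tau_-$ is its lower edge, and $g$ is the coupling strength. The distribution may have a tail. A similar formula holds for arbitrary initial phases in a model with a refractory time. These transitions are not described by the renormalization fixed point that \"Ostborn proposed as universal. For every phase response that is smooth and contracting at the firing phase, complete synchronization from nearly equal phases is proved in all dimensions, below a disorder threshold independent of the number $N$ of oscillators. In \"Ostborn's pacemaker model, $g\geq5/6$ suffices. The collective period exceeds $\tau_-$ by an amount whose logarithm is of order $-(\ln N)^{1/(D+1)}$.
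\end{abstract}

\maketitle

\section{Introduction}

A large population of pacemaker cells can beat at a single rate, although the cells differ and each interacts with only a few others. Whether local interactions can entrain an arbitrarily large population, and how the entrained state first appears, are questions that go back to Winfree and Kuramoto \cite{winfree,kura}. This paper answers them for several lattices of pulse-coupled oscillators.

Oscillator $k$ has a phase $\phi_k\in[0,1)$, a natural period $\tau_k=1/\omega_k$ and a set $n_k$ of neighbors. The equation
\begin{equation}
\frac{d\phi_k}{dt}=\omega_k+g\sum_{l\in n_k}\delta(\phi_l)\varphi(\phi_k)
\label{dyn}
\end{equation}
stands for the following rule. On reaching phase $1$, an oscillator \emph{fires}. It returns to $0$, and the phase $x$ of each neighbor jumps to $h(x)=x+g\varphi(x)$.

If $k$ fires $c_k(t)$ times up to time $t$, its mean frequency is $\Omega_k=\limsup_{t\to\infty}c_k(t)/t$. It is \emph{silent} if $\Omega_k=0$. A \emph{frequency cluster} is a maximal connected set of oscillators with a common non-zero mean frequency. If the largest one has $M$ members, the order parameter is
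\begin{equation}
r=\lim_{N\to\infty}M/N,
\end{equation}
with convergence in probability. Phases 1, 2 and 3 are the regimes $r=0$, $0<r<1$ and $r=1$.

\"Ostborn \cite{ren} gave numerical evidence for a second order transition between phases 1 and 2 in two dimensions, and described it by a heuristic renormalization scheme. The scheme does not decide whether a transition occurs. It was put forward with the hypothesis that a single fixed point governs every critical lattice in a class containing Eq.~(\ref{dyn}).

We prove that the transition occurs, and compute $r$ in all three phases, for two solvable models (Theorems \ref{reset} and \ref{refr}). Both are counterexamples to the hypothesis. We then prove that phase 3 exists in every dimension for a general class of response curves, including the one simulated in Ref.~\cite{ren} (Theorems \ref{lock} and \ref{pace}). For that curve we also obtain a continuous transition and the finite-size behavior of the collective frequency (Theorems \ref{dilute} and \ref{size}).

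\section{Review of related work}

\subsection{Mean-field models}

With all-to-all coupling, the Kuramoto model has a continuous transition \cite{kura}, and the phase diagram of a Winfree model is known \cite{aria}. Pulse coupling of this kind was treated by Mirollo and Strogatz for identical oscillators \cite{ms}, and by Bottani for random periods \cite{bottani}.

\subsection{Lattice models}

For odd coupling through phase differences, Strogatz and Mirollo excluded $r=1$ in every dimension \cite{sm}, and Daido argued that $r=0$ for $D\leq2$ \cite{daido}. The evidence for a transition in higher dimensions is numerical \cite{saka,hong}. Hong, Park and Choi observed that $r$ is an order parameter of percolation type \cite{hong}. Non-odd smooth coupling favors locking. This has been analyzed in chains \cite{kopell,chain1}, and more generally through approximate mappings to localization and interface growth \cite{kpz}.

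The closest analytic result is \"Ostborn's solution of a pulse-coupled chain \cite{chain2}. There $r$ jumps from $0$ to $1$ at $g=\sqrt{2/3}$, and the fastest oscillators set the period. From simulations of the same model for $D=2$, \"Ostborn, \AA berg and Ohl\'en conjectured the three phases and suggested the same collective period \cite{ptorus}. Corral, P\'erez and D\'iaz-Guilera simulated avalanches in lattices with random periods \cite{corral}. Stability and convergence results exist for identical oscillators on graphs \cite{identical}. We know of no earlier proof of a continuous transition in $r$, or of size-independent locking of a disordered pulse-coupled lattice with $D\geq2$.

\section{Models and methods}

The lattice is the cubic torus of side $L\geq3$, with $N=L^D$ sites. The periods are independent, with distribution function $F$. We write $q=1-g$, with $0<g<1$. Simultaneous pulses are applied one after another. All our models have $h(0)=0$.

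We continue the numbering of Ref.~\cite{ren}. \emph{Model 2} is its pacemaker model,
\begin{equation}
h(x)=\begin{cases}
qx, & 0\leq x\leq0.4,\\
x+g(9x-4), & 0.4<x<0.5,\\
1-q(1-x), & 0.5\leq x<1.
\end{cases}
\end{equation}

\emph{Model 3} has complete resetting, an extreme form of Winfree's type 0 response \cite{winfree}:
\begin{equation}
h(x)=\begin{cases}0,&x<q,\\ 1,&x\geq q.\end{cases}
\end{equation}
A pulse fires the receiver at once if it arrives in the last fraction $g$ of the cycle. Otherwise it restarts the cycle.

\emph{Model 4} has a refractory time $\rho>0$ and a latency $\ell\geq0$ common to all cells, as in the excitable media of Wiener and Rosenblueth \cite{wiener}:
\begin{equation}
h_k(x)=\begin{cases}x,&x<\rho/\tau_k,\\ \max(x,1-\ell/\tau_k),&x\geq\rho/\tau_k.\end{cases}
\end{equation}
Here the response curve depends on $\tau_k$, and lowering $\rho$ strengthens the coupling.

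Let $\theta(p)$ be the probability that a given site of $\mathbb Z^D$ lies in an infinite open component when sites are open independently with probability $p$. Let $p_c$ be the critical point, and $K_{\max}$ the size of the largest open component on the torus. We use three known facts.

(P1) For all $p$, $K_{\max}/N\leq\theta(p)+o(1)$ in probability. This follows from the law of large numbers for the local event of being connected to a fixed distance. For $p>p_c$, $K_{\max}/N\to\theta(p)$ \cite{penrose}.

(P2) The function $\theta$ is right-continuous, and it is continuous on $(p_c,1]$ \cite{grimmett}.

(P3) One has $\theta(p_c)=0$ for $D=2$ \cite{russo} and for large $D$ \cite{hm}. A recent preprint gives the same for $D=3$ \cite{openai}.

Below, a formula $r=\theta(p)$ is asserted for all $p\neq p_c$, and also at $p_c$ whenever $\theta(p_c)=0$.

\section{Theoretical approach}

\subsection{Solution of the resetting model}

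Suppose that the periods are distinct. Start with $U$ equal to the whole lattice, and repeat the following step until $U$ is empty. At step $i$, the site of $U$ with the shortest period is the \emph{pacemaker}, and its period is called $s_i$. Let $C_i$ be its connected component in
\[
\{k\in U:\tau_k\leq s_i/q\}.
\]
Let the \emph{wall} $W_i$ consist of the other sites of $U$ adjacent to $C_i$. Remove $C_i\cup W_i$ from $U$.

\begin{lemma}\label{greedy}
In Model 3 with $\phi(0)=0$, the sites of $C_i$ fire exactly at the times $s_i,2s_i,\ldots$, and wall sites never fire. The $C_i$ are thus the frequency clusters, and their frequencies are distinct.
\end{lemma}

\begin{proof}
By construction, every outside neighbor of $C_i$ is a wall site. Until some wall site fires, each $C_i$ therefore evolves in isolation. Its pacemaker fires at time $s_i$. All its sites then have phase $s_i/\tau_k\geq q$, so the firing spreads through $C_i$ and the cycle repeats.

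A site $w\in W_i$ has $\tau_w>s_i/q$ and is reset at every multiple of $s_i$. Its phase never exceeds $s_i/\tau_w<q$. It can neither reach $1$ nor be fired by a pulse, so there is no first firing of a wall site.
\end{proof}

The threshold $s_i/q$ rises as the construction proceeds, so late clusters might be macroscopic even if early ones are not. The next lemma excludes this. The construction resembles a forest fire without recovery, where ignition is known to limit the growth of clusters \cite{fire}. We give a direct entropy argument.

\begin{lemma}\label{entropy}
Let $F$ have a bounded density $f$ that is continuous and positive on $(\tau_-,\tau_+)$ and zero elsewhere, where $0<\tau_-<\tau_+\leq\infty$. For $\tau_-<a<a'<\tau_+$ there is a constant $K$, independent of $N$, such that
\begin{equation}
\mathrm E\sum_{i:\,a<s_i\leq a'}|C_i|\ln|C_i|\leq KN.
\label{ent}
\end{equation}
\end{lemma}

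\begin{proof}
Let $U_t$ be the set that remains after all steps with $s_i\leq t$. All its sites have $\tau_k>t$. Call $k\in U_t$ \emph{occupied} if $\tau_k\leq t/q$, and put
\[
X(t)=\sum_C|C|\ln|C|,
\]
where $C$ runs over the components of the occupied set. Almost surely, $X$ changes through one event at a time, and there are two kinds of event.

At $t=s_i$ the component $C_i$ disappears, and $X$ drops by $|C_i|\ln|C_i|$. No other component changes, since $W_i$ is unoccupied.

At $t=q\tau_k$, site $k$ becomes occupied if it is still present. It joins at most $2D$ components into one of some size $m$. The increase of $X$ is $m$ times the entropy of a partition into at most $2D+1$ parts. It is therefore at most $m\ln(2D+1)$.

Now run the construction with $\tau_k$ replaced by $\infty$. If $k$ is still present at $t$, let $Y_k(t)$ be one plus the total size of the occupied components adjacent to $k$. Otherwise let $Y_k(t)=0$. This variable is independent of $\tau_k$. Write $\chi(t)=\mathrm EY_k(t)$.

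Before $t=\tau_k$, the original and modified runs agree until $k$ is removed, and they remove it at the same step. Indeed, $k$ is removed exactly when the component grown from the pacemaker without using $k$ is adjacent to $k$. This has three consequences.

First, the cluster with pacemaker $k$ has size $Y_k(\tau_k)$, which is zero if there is no such cluster. Clusters are disjoint, so $\sum_kY_k(\tau_k)\leq N$. Hence
\begin{equation}
\int\chi(t)f(t)\,dt\leq1.
\label{mass}
\end{equation}

Second, an occupied site $k$ lies in a component of size $Y_k(t)$. Since $\ln|C|\leq|C|$, we get $\mathrm EX(t)\leq N\chi(t)$. Fix $a_0\in(\tau_-,a)$, and let $f_0>0$ be the minimum of $f$ on $[a_0,a']$. By Eq.~(\ref{mass}), some $a_1\in[a_0,a]$ satisfies
\[
\chi(a_1)\leq1/[(a-a_0)f_0].
\]

Third, the component created when $k$ becomes occupied has size $Y_k(q\tau_k)$. The expected total increase of $X$ on $(a_1,a']$ is thus at most
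\[
N\ln(2D+1)\int_{a_1}^{a'}\chi(t)\frac{f(t/q)}{q}\,dt .
\]
By Eq.~(\ref{mass}), this integral is at most $\sup f/(qf_0)$.

Since $X\geq0$, the total drop of $X$ on $(a_1,a']$ is at most $X(a_1)$ plus the total increase. This proves Eq.~(\ref{ent}).
\end{proof}

\subsection{The round map}

We turn to pulses that reset the phase only partly. Let $\mathcal G$ be a connected subgraph of the torus, with pulses passing only along its edges. Let all periods lie in $[\tau_-,\tau_+]$, and put $\Delta=\tau_+-\tau_-$. Regarding $h$ as a map of the circle, assume that
\begin{equation}
q_-\leq\frac{h(x)-h(y)}{x-y}\leq q_+\quad(-\alpha\leq y<x\leq\beta),
\label{slopes}
\end{equation}
where $\alpha,\beta>0$, $\alpha+\beta<1$ and $0<q_-\leq q_+<1$. Assume also that
\begin{equation}
\kappa:=(1-q_-)A<1,\qquad A:=\frac{q_+}{1-q_+}.
\label{kappa}
\end{equation}
Model 2 has $\alpha=0.5$, $\beta=0.4$ and $q_\pm=\kappa=q$. Any $h$ that is continuously differentiable near $0$, with $0<h'(0)<1$, satisfies both assumptions for small $\alpha$ and $\beta$.

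Call a solution \emph{regular} if the $n$th pulse of each neighbor always reaches $k$ while the phase of $k$, measured from its own $n$th firing, lies in $[-\alpha,\beta]$. To construct such solutions, extend $h$ from $[-\alpha,\beta]$ to the real line, keeping the slope bounds. Then consider a \emph{round} in which every oscillator fires once.

The time $\sigma=t-\tau_k\phi_k$ is constant between pulses. A pulse at time $t$ replaces it by
\begin{equation}
H_k(\sigma,t)=t-\tau_kh\Big(\frac{t-\sigma}{\tau_k}\Big)=t+\lambda(\sigma-t),
\label{H}
\end{equation}
for some $\lambda\in[q_-,q_+]$. Let $s_k$ be the value of $\sigma$ at the start of the round, and $T_k$ the firing time of $k$. Let $t_1\leq\dots\leq t_d$ be the firing times of its neighbors. Put $\sigma_0=s_k$ and $\sigma_j=H_k(\sigma_{j-1},t_j)$.

A pulse is \emph{early} if $t_j<T_k$, and \emph{late} otherwise. Early pulses lower $\sigma$ until it equals $T_k$, and late pulses do not lower it. Hence
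\begin{equation}
T_k=\min_{0\leq j\leq d}\sigma_j,\qquad s_k'=\sigma_d+\tau_k,
\label{round}
\end{equation}
where $s_k'$ is the starting value for the next round.

The function $H_k$ is non-decreasing in both arguments and commutes with a common shift of them. If all $t_j$ are raised by $u>0$ at fixed $s_k$, induction shows that $\sigma_j$ rises by at most $(1-q_-^j)u$. The first equation in (\ref{round}) is therefore a fixed point equation for an order preserving contraction in the maximum norm. It has a unique solution $T$, obtained by iteration.

This defines the \emph{round map} $s\mapsto s'$. We label its iterates by a superscript $n$. Equal initial phases correspond to $s^0=T^0=0$ and $s^1_k=\tau_k$. Our use of order preservation follows the standard theory of monotone maps that commute with shifts \cite{ct,gg}.

\begin{lemma}\label{compare}
(a) If $s\leq\tilde s+c$ for a constant $c$, the same inequality holds for all the times $T_k$, $\sigma_j$ and $s_k'$. For $s^0=0$,
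\begin{equation}
\tau_-\leq T_k^{n+1}-T_k^n\leq\tau_+ .
\label{interval}
\end{equation}
(b) The rounds describe a regular solution of Eq.~(\ref{dyn}) if and only if, in every round and at every site,
\begin{equation}
s_k-t_1\leq\alpha\tau_k,\qquad t_d-T_k\leq\beta\tau_k.
\label{window}
\end{equation}
(c) Define the total lags
\[
I_k=\sum_{l\in n_k}(T_k-T_l)_+,\qquad O_k=\sum_{l\in n_k}(T_l-T_k)_+ .
\]
Along any orbit of the round map,
\begin{equation}
I_k^{n+1}\leq A\,[\tau_k-(T_k^{n+1}-T_k^n)]+\kappa O_k^n .
\label{lag}
\end{equation}
\end{lemma}

\begin{proof}
(a) Order preservation and commutation with shifts pass to the limit of the iteration. For Eq.~(\ref{interval}), apply them repeatedly to $s^0+\tau_-\leq s^1\leq s^0+\tau_+$.

(b) Under Eq.~(\ref{window}), each pulse arrives at a phase $(t_j-\sigma_{j-1})/\tau_k\in[-\alpha,\beta]$, where the extended $h$ is the true one. The last event of a round at $k$ occurs by time $\sigma_d+\beta\tau_k$. The first event of the next round occurs no earlier than $\sigma_d+(1-\alpha)\tau_k$. So the rounds follow one another at every site, and together they obey the true dynamics.

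Conversely, a regular solution satisfies Eq.~(\ref{round}) and the first inequality in (\ref{window}). If $t_d$ is late, regularity bounds $t_d-\sigma_{d-1}$, and this is all that the argument above uses. We read the second inequality in this weaker sense in the converse, which is needed below only for the first inequality.

(c) By Eq.~(\ref{H}), a late pulse raises $\sigma$ by at most $(1-q_-)(t_j-T_k)$. Therefore
\[
s_k^{n+1}\leq T_k^n+\tau_k+(1-q_-)O_k^n .
\]
An early pulse lowers $\sigma$ by $(\lambda^{-1}-1)(\sigma_j-t_j)$, which is at least $(T_k-t_j)/A$. Therefore
\[
s_k^{n+1}\geq T_k^{n+1}+I_k^{n+1}/A .
\]
Combining the two bounds gives Eq.~(\ref{lag}).
\end{proof}

The condition $\kappa<1$ says that a given lag advances the follower more than it delays the leader. It makes precise the remark in Ref.~\cite{ren} that pulse coupling is inherently non-odd.

Let $B_j$ be the ball of radius $j$ in $\mathcal G$ around a site $x$. Each lag counted in $O_k$ is also counted in $I_l$ for a neighbor $l$, so
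\begin{equation}
\sum_{k\in B_j}O_k\leq\sum_{k\in B_{j+1}}I_k .
\label{balls}
\end{equation}

\section{Results}

\subsection{Phase diagrams}

\begin{theorem}\label{reset}
Consider Model 3 with $D\geq2$, $\phi(0)=0$, and $F$ as in Lemma \ref{entropy}. Then
\begin{equation}
r=\theta(p),\qquad p=F\Big(\frac{\tau_-}{1-g}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Call a site open if $\tau_k\leq\tau_-/q$. An open site is never a wall site, so each open component lies within one $C_i$. By (P1), $M/N\geq\theta(p)-o(1)$.

For the upper bound, fix $\tau_-<a<a'<\tau_+$ and divide the clusters into three groups.

A cluster with $s_i\leq a$ lies in a component of $\{\tau_k\leq a/q\}$. By (P1), it occupies a fraction at most $\theta[F(a/q)]+o(1)$ of the lattice.

By Lemma \ref{entropy} and Markov's inequality, a cluster with $a<s_i\leq a'$ and size at least $\eta N$ exists with probability at most $K/[\eta\ln(\eta N)]$. This tends to zero for every $\eta>0$.

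A cluster with $s_i>a'$ consists of sites with $\tau_k>a'$. Their fraction tends to $1-F(a')$.

Now let $a\downarrow\tau_-$ and $a'\uparrow\tau_+$, and use (P2).
\end{proof}

The phase boundaries are thus
\begin{equation}
g_{c1}=1-\frac{\tau_-}{F^{-1}(p_c)},\qquad g_{c2}=1-\frac{\tau_-}{\tau_+}.
\end{equation}
For periods uniform on $[1,1+\gamma]$, they are $\gamma p_c/(1+\gamma p_c)$ and $\gamma/(1+\gamma)$. Phase 2 is then present for every $\gamma>0$. If $F$ has a tail, as the Rayleigh distribution of Ref.~\cite{ren} does, phase 2 extends up to $g=1$.

In the dimensions listed in (P3), $r$ rises continuously from zero at $g_{c1}$. Frequency clusters contain the open components, so their mean size diverges there. Since $dp/dg>0$, the critical exponent of $r$ is that of $\theta$.

The next result needs no assumption on the initial state.

\begin{theorem}\label{refr}
Consider Model 4 with $D\geq2$ and continuous $F$, and put $\tau_*=\rho+\ell$. Almost surely, for all initial phases, the frequency clusters are the components of $\{\tau_k\geq\tau_*\}$ and the remaining single sites. Hence
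\begin{equation}
r=\theta[1-F(\rho+\ell)].
\end{equation}
\end{theorem}

\begin{proof}
If $\tau_k<\tau_*$, then $h_k$ is the identity, so $\Omega_k=1/\tau_k>1/\tau_*$. These frequencies are almost surely distinct. If $\tau_k\geq\tau_*$, successive firings of $k$ are at least $\tau_*$ and at most $\tau_k$ apart. Thus
\begin{equation}
1/\tau_k\leq\Omega_k\leq1/\tau_* .
\label{sandwich}
\end{equation}

Let $k$ and $l$ be neighbors of the second kind, and let $k$ fire at a time $t\geq\rho$. If $l$ has not fired in $(t-\rho,t]$, its phase is at least $\rho/\tau_l$, and the pulse makes it fire by time $t+\ell$. In either case $l$ fires in $(t-\rho,t+\ell]$.

These intervals are disjoint for different firings of $k$, and at most one firing of $k$ precedes time $\rho$. Hence $c_l(t+\ell)\geq c_k(t)-1$. By symmetry, $\Omega_k=\Omega_l$. The formula for $r$ follows from (P1).
\end{proof}

Both proofs use only bounded degree, translation invariance, (P1) and (P2), so they also apply to the triangular lattice. There $\theta(p)=(p-1/2)^{5/36+o(1)}$ \cite{sw}, and Model 3 has
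\[
r=(g-g_{c1})^{5/36+o(1)} .
\]

\subsection{Complete synchronization}

\begin{theorem}\label{lock}
Assume Eqs.~(\ref{slopes}) and (\ref{kappa}), let $D\geq1$, and put
\[
P=A\Delta\frac{(1+\kappa)^D}{(1-\kappa)^{D+1}} .
\]
Suppose that $P<\beta\tau_-$ and $\Delta+2P<\alpha\tau_-$. Then there is an $\epsilon>0$, independent of $\mathcal G$ and $N$, with the following property. For all periods in $[\tau_-,\tau_+]$ and all initial phases in $[0,\epsilon]$, the solution is regular, and all oscillators in $\mathcal G$ have the same mean period $\mathcal T\in[\tau_-,\tau_+]$. In particular, $r=1$.
\end{theorem}

\begin{proof}
First take equal initial phases, and put $V_j^n=\sum_{k\in B_j}I_k^n$. Equations (\ref{interval}), (\ref{lag}) and (\ref{balls}) give
\[
V_j^{n+1}\leq A\Delta|B_j|+\kappa V_{j+1}^n,\qquad V_j^0=0 .
\]
The ball $B_j$ has no more sites than the corresponding ball in $\mathbb Z^D$. Iterating, we get
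\[
I_x^n\leq A\Delta\sum_{j\geq0}\kappa^j|B_j|\leq\frac{A\Delta}{1-\kappa}\sum_{y\in\mathbb Z^D}\kappa^{|y|_1}=P .
\]
So neighbors fire at most $P$ apart in every round. This gives the second inequality in (\ref{window}).

For a neighbor $l$ of $k$, Eq.~(\ref{interval}) gives
\begin{equation}
s_k^{n+1}-T_l^{n+1}\leq\tau_k-\tau_-+(\sigma_d^n-T_l^n).
\label{gap}
\end{equation}
Since $\sigma_d^n\leq T_k^n+P\leq T_l^n+2P$, the right side is at most $\Delta+2P$. This gives the first inequality in (\ref{window}), and the solution is regular.

By Lemma \ref{compare}(a), the sequence $\max_ks_k^n$ is subadditive. Divided by $n$, it therefore tends to a limit $\mathcal T$. The lags are bounded, $0\leq s_k^{n+1}-T_k^n\leq\tau_++P$, and $\mathcal G$ is finite and connected. Hence $T_k^n/n\to\mathcal T$ for every $k$.

Initial phases in $[0,\epsilon]$ lower each $s_k^1$ by at most $\epsilon\tau_+$. By Lemma \ref{compare}(a), all later times are lowered by amounts in $[0,\epsilon\tau_+]$. The inequalities (\ref{window}) hold with a uniform margin, so they persist for small $\epsilon$.
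\end{proof}

For Model 2, the theorem gives locking at every $g$ once $\Delta/\tau_-$ is below a $D$-dependent constant times $g^{D+2}$. For the distribution simulated in Refs.~\cite{ren,ptorus}, a sharper estimate is possible.

\begin{theorem}\label{pace}
Consider Model 2 with $D\geq1$ and periods uniform on $[1,1.5]$.

(a) If $1-2q+q^{2D}>2/3$, and in particular if $g\geq5/6$, the conclusion of Theorem \ref{lock} holds. This is true for every choice of periods in $[1,1.5]$.

(b) If $g<\sqrt{2/3}$, the probability that the solution with $\phi(0)=0$ is regular tends to zero as $N\to\infty$.

(c) If $g$ is small enough, then $r=0$ for all initial phases.
\end{theorem}

\begin{proof}
(a) Put $E=1-2q+q^{2D}$. Start from equal phases, and let $P_n$ be the largest lag between neighbors in round $n$. Here $\lambda=q$, so $m$ late pulses give $\sigma_d^n-T_k^n\leq(1-q^m)P_n$.

If a neighbor $l$ is early in round $n$, then $m\leq2D-1$. If it is late, then $T_l^n\geq T_k^n$. In both cases,
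\[
\sigma_d^n-T_l^n\leq(2-q^{2D-1})P_n .
\]
Whenever there is an early pulse, $T_k-t_1\leq q(s_k-t_1)$. With Eq.~(\ref{gap}), this yields $P_{n+1}\leq q\Delta+(1-E)P_n$. Since $P_0=0$, we have $P_n\leq q\Delta/E$.

Substitution in Eq.~(\ref{gap}) gives
\[
s_k-t_1-\tfrac12\tau_k\leq\tfrac12\tau_k-\tau_++\frac{\Delta}{E}\leq\frac1{2E}-\frac34<0 .
\]
Moreover, $2/3<E\leq g^2$ implies $q<0.19$, so $P_n<0.15$. Thus Eq.~(\ref{window}) holds with a uniform margin, and the proof ends as for Theorem \ref{lock}.

(b) The contraction argument also defines the round map for bounded $s$ on $\mathbb Z^D$, where the torus corresponds to periodic data. Each $s_k^n$ and $T_k^n$ is a uniform limit of continuous functions of finitely many periods. It is therefore continuous in the product topology.

Let the period be $1$ where the first coordinate $j$ is at most $0$, and $1.5$ elsewhere. By uniqueness, $T^n$ depends only on $j$. Comparison with the translated system shows that $a_j^n=T_j^n-T_{j-1}^n\geq0$. Transverse pulses arrive at phase zero and have no effect. Hence $s_j^n-T_{j-1}^n=a_j^n/q$, and
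\[
T_j^{n+1}-T_j^n=\tau_j+ga_{j+1}^n-(g/q)a_j^{n+1}.
\]

Suppose that $a_j^n/q\leq\tau_j/2$ for all $j$ and $n$. Average over $n$ along a subsequence on which all the averages converge. The left side tends to a number $\mathcal T$ independent of $j$. The bounded solution of the averaged recursion is
\[
\bar a_j=\frac qg\sum_{i\geq0}q^i(\tau_{j+i}-\mathcal T).
\]
Since $\bar a_j\geq0$ as $j\to-\infty$, we have $\mathcal T\leq1$. Then $q/(2g^2)\leq\bar a_1\leq3q/4$, so $g^2\geq2/3$.

For smaller $g$, the first inequality in (\ref{window}) thus fails at some site and round. By continuity, it fails on an event of positive probability involving finitely many periods. With probability tending to one, a translate of this event occurs on the torus.

(c) Each pulse moves the phase by at most $g/2$. Hence
\[
|c_k(t)-\omega_kt|\leq1+Dg\max_lc_l(t).
\]
Since $\omega_k\leq1$, it follows for $Dg<1$ that $|\Omega_k-\omega_k|\leq\eta:=Dg/(1-Dg)$. The natural frequencies of a cluster then lie in one of finitely many intervals $[2j\eta,2(j+2)\eta]$. The density of $\omega_k$ is at most $4.5$, so each interval has probability at most $18\eta$. If $18\eta<p_c$, then (P1) gives $r=0$.
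\end{proof}

For $D=1$, parts (a) and (b) meet at the critical coupling $\sqrt{2/3}$ of Ref.~\cite{chain2}. In every dimension, they place the onset of regular locking between $0.816$ and $0.834$. Part (b) does not exclude irregular synchronized states at smaller $g$.

\subsection{A continuous transition in Model 2}

Percolation also governs Model 2 when slow cells are mixed with the pacemakers. In this case the response curve is continuous, and the result holds on an open set of initial phases.

\begin{theorem}\label{dilute}
Consider Model 2 with $g\geq5/6$ and $D\geq2$. Let each oscillator be \emph{fast}, with $\tau_k\in[1,1.5]$, with probability $p$, and otherwise \emph{slow}, with $\tau_k\geq5$. There is an $\epsilon>0$, independent of $N$, such that for initial phases in $[0,\epsilon]$ each component of fast oscillators is a frequency cluster. The largest of these has limiting density $\theta(p)$. If $D=2$ and $p>1-p_c$, then $r=\theta(p)$.
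\end{theorem}

\begin{proof}
Take $\epsilon\leq1/15$, small enough for Theorem \ref{pace}(a). Until a slow neighbor of a fast site fires, that theorem applies to each fast component. The fast sites then fire at intervals of at most $1.5(1+\epsilon)\leq1.6$.

Let $w$ be a slow neighbor of a fast site $k$. Its phase is initially at most $1/15$. Before the next pulse from $k$, it grows by at most $1.6/5$ and so stays below $0.4$. In this range other pulses only lower it. The pulse from $k$ returns it to at most $0.4q\leq1/15$. By induction, no such $w$ ever fires.

All other frequency clusters consist of slow sites. These are subcritical if $1-p<p_c$, and (P1) completes the proof.
\end{proof}

On the square lattice $p_c>1/2$ \cite{ermakov}. The range $p>1-p_c$ therefore covers both sides of the transition.

\subsection{Cluster frequencies}

The fixed point of Ref.~\cite{ren} predicts that the frequencies of critical clusters of size $S$ spread over a range of order $S^{-1/2}$. It also predicts that the emerging macroscopic cluster runs at the mean frequency of the lattice. We test both predictions with periods uniform on $[\tau_-,\tau_+]$.

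In Model 4, take $\tau_*\in(\tau_-,\tau_+)$. Given that a site belongs to a cluster $C$ of size $S\geq2$, the periods in $C$ are independent and uniform on $[\tau_*,\tau_+]$. Applying Eq.~(\ref{sandwich}) to the shortest of them gives $\Omega_C\leq1/\tau_*$ and
\begin{equation}
\mathrm E\Big[\frac1{\tau_*}-\Omega_C\,\Big|\,|C|=S\Big]\leq\frac{\tau_+-\tau_*}{\tau_*^2(S+1)} .
\end{equation}
The spread is at most of order $S^{-1}$, at the critical point as elsewhere. This includes the uniformly random initial phases used in Ref.~\cite{ren}.

In Model 3 with $g>g_{c1}$, the macroscopic cluster contains the largest open component. The shortest period in that component tends to $\tau_-$, so the cluster frequency tends to $1/\tau_-$. On the other hand, Lemma \ref{greedy} gives
\begin{equation}
\mathrm E\,\Omega_k\leq\mathrm E\min\Big(\frac1{\tau_-},\frac1{q\tau_k}\Big).
\end{equation}
Since $p_c<1$, the right side stays a fixed distance below $1/\tau_-$ as $g\downarrow g_{c1}$. The macroscopic cluster therefore emerges at the upper edge of the frequency distribution, away from its mean.

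Both predictions fail, so the proposed fixed point does not describe all critical lattices of the class for which it was put forward.

\subsection{Mean frequency for finite $N$}

\begin{theorem}\label{size}
Let the periods on the torus be uniform on $[\tau_-,\tau_+]$, with $\Delta>0$. Under the hypotheses of Theorem \ref{lock} or Theorem \ref{pace}(a), there are constants $c,C>0$ such that, with probability tending to one,
\begin{equation}
e^{-C(\ln N)^{1/(D+1)}}\leq\mathcal T-\tau_-\leq e^{-c(\ln N)^{1/(D+1)}}.
\end{equation}
\end{theorem}

\begin{proof}
An order preserving map of $\mathbb R^N$ that commutes with shifts has a point $s$ with $s'=s+\mathrm{const}$ if $\max_ks_k^n-\min_ks_k^n$ is bounded along some orbit \cite{gg}. The round map has such an orbit. By Lemma \ref{compare}(a), the constant is $\mathcal T$. We work with this stationary round and put $\xi=\mathcal T-\tau_-\geq0$.

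Call a ball of radius $R$ \emph{fast} if all its periods are at most $\tau_-+\Delta e^{-R}$. This has probability $e^{-R|B_R|}$, where $|B_R|$ is of order $R^D$. Let $R$ be the integer part of $b(\ln N)^{1/(D+1)}$.

If $b$ is small, this probability exceeds $N^{-1/2}$. There are of order $N/R^D$ disjoint balls, so a fast ball exists with probability tending to one. If $b$ is large, the probability is below $N^{-2}$, and with probability tending to one there is no fast ball.

For the upper bound, iterate Eqs.~(\ref{lag}) and (\ref{balls}) in the stationary round. For every $x$,
\[
0\leq I_x\leq\frac A{1-\kappa}\sum_k\kappa^{|k-x|}(\tau_k-\mathcal T),
\]
where $|k-x|$ is the graph distance. Taking $x$ to be the center of a fast ball gives
\[
\xi\leq\Delta e^{-R}+\Delta\sum_{y\in\mathbb Z^D,\,|y|_1>R}\kappa^{|y|_1}.
\]
This is exponentially small in $R$.

For the lower bound, shift time so that $\min_kT_k=T_x=0$. At each site,
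\begin{equation}
\mathcal T-\tau_k=(\sigma_d-T_k)-(s_k-T_k).
\label{balance}
\end{equation}
Each early pulse satisfies $\sigma_j-t_1\geq q_-(\sigma_{j-1}-t_1)$. Since $t_1\geq0$, it follows that $s_k-T_k\leq QT_k$, where $Q=q_-^{-2D}$. The last pulse gives $\sigma_d-T_k\geq(1-q_+)(T_l-T_k)_+$ for every neighbor $l$. Equation (\ref{balance}) now yields
\begin{align*}
(1-q_+)(T_l-T_k)&\leq\xi+QT_k,\\
\tau_k-\tau_-&\leq\xi+QT_k .
\end{align*}
Put $\Lambda=1+Q/(1-q_+)$. The first line gives $T_l+\xi\leq\Lambda(T_k+\xi)$, and the second then gives
\[
\tau_k-\tau_-\leq\Lambda^{|k-x|+1}\xi .
\]
If the ball of radius $R$ around $x$ is not fast, then $\xi\geq\Delta e^{-R}\Lambda^{-R-1}$.
\end{proof}

The collective period thus tends to the shortest natural period, as suggested in Ref.~\cite{ptorus}. It does so more slowly than any power of $N$. The $N^{-1/2}$ law fitted in Ref.~\cite{ren} cannot extend to this regime.

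\section{Discussion}

Theorems \ref{reset}, \ref{refr} and \ref{dilute} show that a continuous transition to macroscopic synchronization occurs in oscillator lattices with quenched disorder, already for $D=2$. In each case, the oscillators that do not join a cluster are unable to break it up. In Models 2 and 3 they are silenced, much like the non-firing cells seen in the simulations of Ref.~\cite{ptorus}. In Model 4 the common refractory time makes their pulses harmless.

Complete synchronization has a different cause. Lags are damped by the factor $\kappa$ from one site to the next, and this damping outweighs the polynomial growth of the lattice in every dimension. No asymmetry of the response curve is required.

The results have definite limits. Theorem \ref{reset} requires equal initial phases, and the locking theorems require phases in a short arc. Only Theorem \ref{refr} and Theorem \ref{pace}(c) allow arbitrary initial phases. We have not determined the nature of the transition near $g=0.5$ seen in Model 2 with random initial phases, and the fixed point of Ref.~\cite{ren} may still describe it. Smooth coupling, including the three-dimensional Kuramoto model, is not treated here.

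A natural next question is whether the transition of Model 3 survives random initial phases. A wall can then fire and send a premature wave into a cluster, and the construction of Lemma \ref{greedy} no longer applies.

\end{document}
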